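\documentclass[letterpaper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{xspace}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\LB}{\mathrm{lb}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\cvrpmd}{\textsc{CVRP-MD}\xspace}

\title{Approximating Multiple-Depot Capacitated Vehicle Routing\\ via One Spanning Forest}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An instance of \emph{Capacitated Vehicle Routing with Multiple Depots} (\cvrpmd) consists of clients and depots in a metric space and a capacity $k$. The clients must be served as cheaply as possible by tours that each visit at most $k$ of them and return to the depot they left. Friggstad and M\"omke obtained a $3.9365$-approximation by LP rounding, and Zhao and Xiao a $10/3$-approximation using weighted matroid parity. We give a short, self-contained proof of the ratio $10/3$. The algorithm computes one minimum spanning forest, splits it in two ways, and keeps the cheaper result.
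\end{abstract}

\section{Introduction}

An instance of \emph{Capacitated Vehicle Routing with Multiple Depots} (\cvrpmd) consists of a set $C$ of clients, a set $R$ of depots, a metric $c$ on $C\cup R$, and an integer $k\ge1$. A \emph{tour} leaves a depot, visits at most $k$ clients, and returns to the same depot. We seek a cheapest collection of tours that visits every client.

Li and Simchi-Levi~\cite{LS90} showed that an $\alpha$-approximation for the Traveling Salesman Problem (TSP) yields the ratio $2\alpha+1$, and Harks, K\"onig and Matuschke~\cite{HKM13} obtained the ratio $4$ from a spanning forest. Zhao and Xiao~\cite{ZX23} lowered this to $4-1/1500$, building on Blauth, Traub and Vygen~\cite{BTV23}. Friggstad and M\"omke~\cite{FM26} then gave a randomized $3.9365$-approximation. The best ratio we know of is $10/3$, again due to Zhao and Xiao~\cite{ZX26}. Section~\ref{sec:review} describes what these proofs require.

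We give an elementary proof of the following theorem, where $n=|C|+|R|$.

\begin{theorem}\label{thm:main}
A deterministic algorithm computes, in $O(n^2)$ time, a \cvrpmd solution of cost at most $10/3$ times the optimum.
\end{theorem}

Since $10/3<3.9365$, this implies the main theorem of~\cite{FM26}. The ratio is that of~\cite{ZX26}; our contribution is the simpler algorithm and proof. The only outside facts we use are that minimum spanning trees can be computed in quadratic time and that connected graphs with even degrees have Euler tours.

\subsection{Notation and Preliminaries}

Let $\opt$ be the optimum cost. We may assume $k\le|C|$. Write $d(v)=\min_{r\in R}c(v,r)$, so that $d$ vanishes on $R$ and $d(v)\le c(u,v)+d(u)$ for all $u,v$. The \emph{radial lower bound} of Haimovich and Rinnooy Kan~\cite{HR85} is
\[ \LB=\frac2k\sum_{v\in C}d(v). \]

A \emph{rooted forest} is a forest on $C\cup R$ in which every tree contains exactly one depot, its root. Given a rooted forest $F$ and a client $v$ with parent $p(v)$, define the \emph{cost}, \emph{rise} and \emph{regret} of the edge $p(v)v$ as
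\[ c_v=c(p(v),v),\qquad h_v=d(v)-d(p(v)),\qquad g_v=c_v-h_v. \]
A rise may be negative, but $g_v\ge0$. Let $c(F)=\sum_{v\in C}c_v$ and $\reg(F)=\sum_{v\in C}g_v$. Rises telescope: if $Q_x$ is the set of clients on the path from a node $x$ to its root, including $x$ if it is a client, then
\begin{equation}\label{eq:tel}
\sum_{v\in Q_x}h_v=d(x).
\end{equation}

All our tours come from the following standard construction.

\begin{lemma}\label{lem:double}
Let $H$ be a tree, $a$ a node of $H$, and $S$ a set of at most $k$ clients of $H$. Then $S$ can be served by a tour of cost at most $2c(H)+2d(a)$.
\end{lemma}
\begin{proof}
Let $r$ be a depot nearest to $a$, with $r=a$ if $a\in R$. Double the edges of $H$ and, if $r\ne a$, add two copies of $ar$. Follow an Euler tour from $r$ and shortcut it to $S\cup\{r\}$.
\end{proof}

\subsection{Review of Previous Approximations}\label{sec:review}

\noindent{\bf Tree Splitting} by Harks, K\"onig and Matuschke~\cite{HKM13}.\\
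A rooted forest $F$ is cut into edge-disjoint trees, each of which contains a depot or fills at least half a vehicle. The resulting tours cost at most $2c(F)+2\LB$. We use this result and include a proof (Lemma~\ref{lem:tree}).

\medskip
\noindent{\bf Tour Splitting} by Li and Simchi-Levi~\cite{LS90}.\\
As in~\cite{HR85}, a TSP tour is cut into blocks of $k$ clients; here the tour is found after contracting the depots. A vehicle may have to retrace its block to get home, so a TSP tour of cost $L$ gives a solution of cost at most $2L+\LB$.

\medskip
\noindent{\bf LP Rounding} by Friggstad and M\"omke~\cite{FM26}.\\
Paths are sampled from a flow LP by decomposing preflows into branchings, and a bridge lemma bounds the cost of a forest that attaches the missed clients. This forest is pruned, and what remains is split in a depth-first order. Both of these last steps need a case analysis, because a tree edge can be paid for up to four times.

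\medskip
\noindent{\bf Matroid Parity} by Zhao and Xiao~\cite{ZX26}.\\
A TSP tour of cost at most $2\opt-\LB$ is found in $O(n^7)$ time, by a reduction to weighted matroid parity and the algorithm of Iwata and Kobayashi~\cite{IK22}. Splitting such a tour costs at most $4\opt-\LB$, which balances against the tree splitting bound $2\opt+2\LB$ at $\frac{10}{3}\opt$. This is the closest earlier work, and we use the same tradeoff. Their tour also gives a $2$-approximation for a single depot, which we do not reprove.

\subsection{Our Approach}

We show that the tradeoff of~\cite{ZX26} can be reached without a good TSP tour. We simply cut the depth-first order of an arbitrary rooted forest $F$ into blocks of $k$ clients and connect each block to a depot at its lowest common ancestor. An edge may then be used by two blocks. However, a block that uses an edge is connected above that edge, and so saves the edge's rise on its trip to the depot. Hence only the regret of the edge is paid for again, and the total cost is at most $2c(F)+2\reg(F)+\LB$.

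It remains to find a forest with small cost and small regret. An optimal solution contains one with cost at most $\opt$ and regret at most $\opt-\LB$, and minimizing a weighted sum of the two quantities is a minimum spanning tree problem.

The regret of an edge is taken from Friggstad and Swamy~\cite{FS14}; it is the \emph{detour} of~\cite{BTV23}. Breaking each optimal tour at its farthest client is an idea used in~\cite{BTV23,FM26,ZX26}. What we add is the bound on depth-first splitting in terms of regret (Lemma~\ref{lem:dfs}) and the choice of forest that exploits it.

\section{\cvrpmd Algorithm}

\subsection{Step: Choosing the Forest}

Let $F$ be a rooted forest of minimum weight with respect to
\[ w(u,v)=5c(u,v)+2d(u)+2d(v). \]
It is a minimum spanning tree of the graph obtained by contracting $R$.

\begin{lemma}\label{lem:forest}
$3c(F)+2\reg(F)\le5\opt-2\LB$.
\end{lemma}
\begin{proof}
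In any rooted forest, $w(p(v),v)=3c_v+2g_v+4d(v)$. The sum $\sum_{v\in C}4d(v)$ does not depend on the forest, so $F$ minimizes $3c(F)+2\reg(F)$. It therefore suffices to exhibit a rooted forest $F^*$ with $c(F^*)\le\opt$ and $\reg(F^*)\le\opt-\LB$.

Take an optimal solution, shortcut so that each client is visited exactly once. In each tour $T$, let $x$ be a client with largest $d(x)$, let $y$ be the next node on $T$ (possibly the depot), and delete one copy of the edge $xy$. Two paths from the depot remain, ending at $x$ and at $y$; the second may have no edges. By \eqref{eq:tel}, their total regret is
\[ c(T)-c(x,y)-d(x)-d(y)\;\le\;c(T)-2d(x)\;\le\;c(T)-\frac2k\sum_{v\in C\cap T}d(v). \]
The last step holds because $T$ has at most $k$ clients. Let $F^*$ consist of all these paths, and sum over the tours.
\end{proof}

\subsection{Algorithm Summary}

Algorithm~\ref{alg:full} turns $F$ into tours by two separate procedures, which are described next.

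\begin{algorithm}[ht]
\caption{Splitting one forest in two ways}\label{alg:full}
\begin{algorithmic}
\STATE $F\gets$ a rooted forest of minimum weight for $w(u,v)=5c(u,v)+2d(u)+2d(v)$.
\STATE Form a solution by tree splitting on $F$ (Section~\ref{sec:tree}).
\FOR{$\tau=1,\dots,k$}
\STATE Form a solution by depth-first splitting on $F$ with offset $\tau$ (Section~\ref{sec:dfs}).
\ENDFOR
\STATE Return the cheapest solution formed.
\end{algorithmic}
\end{algorithm}

\subsection{Step: Tree Splitting}\label{sec:tree}

A \emph{bundle} is a pair $(H,S)$, where $H$ is a subtree of $F$ and $S$ is a set of clients of $H$. Every node $u$ starts out holding the bundle $(\{u\},\{u\}\cap C)$. Whenever a node $u$ holds a bundle with $|S|>k/2$, that bundle is \emph{closed} and set aside, and $u$ receives the new bundle $(\{u\},\emptyset)$.

Process the edges $p(v)v$ from the leaves upward. For each one, merge the edge and the bundle held by $v$ into the bundle held by $p(v)$. At the end only the depots hold bundles. Serve each bundle with $S\neq\emptyset$ by Lemma~\ref{lem:double}: for a closed bundle let $a\in S$ minimize $d(a)$, and for a bundle held by a depot let $a$ be that depot.

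\begin{lemma}[Harks, K\"onig and Matuschke~\cite{HKM13}]\label{lem:tree}
Tree splitting gives a feasible solution of cost at most $2c(F)+2\LB$.
\end{lemma}
The proof is in Section~\ref{sec:treeproof}.

\subsection{Step: Depth-First Splitting}\label{sec:dfs}

For each tree of $F$, list its clients $v_1,v_2,\dots$ in depth-first preorder. Given $\tau\in\{1,\dots,k\}$, cut the gap between $v_i$ and $v_{i+1}$ whenever $i\equiv\tau\pmod k$. This divides the list into \emph{blocks} of at most $k$ clients. For a block $S$, let $a_S$ be its lowest common ancestor, and let $H_S$ be the union of the paths in $F$ from $a_S$ to the clients of $S$. Serve $S$ by applying Lemma~\ref{lem:double} to $H_S$ and $a_S$.

\begin{lemma}\label{lem:dfs}
For some $\tau$, depth-first splitting gives a solution of cost at most $2c(F)+2\reg(F)+\LB$.
\end{lemma}
The proof is in Section~\ref{sec:dfsproof}.

\subsection{Approximation Guarantee Analysis}

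\begin{proof}[Proof of Theorem~\ref{thm:main}]
The cheapest solution costs no more than a weighted average of the bounds in Lemmas~\ref{lem:tree} and~\ref{lem:dfs}. By Lemma~\ref{lem:forest},
\[ \tfrac13\bigl(2c(F)+2\LB\bigr)+\tfrac23\bigl(2c(F)+2\reg(F)+\LB\bigr)
=\tfrac23\bigl(3c(F)+2\reg(F)+2\LB\bigr)\le\tfrac{10}{3}\opt. \]
Computing $d$, computing $F$, and tree splitting take $O(n^2)$ time. For a fixed offset, the trees $H_S$ are found by tracing the paths between consecutive clients, which traverses each edge at most twice. So each of the $k\le n$ offsets takes $O(n)$ time.
\end{proof}

\section{Completing the Analysis}

\subsection{Proof of Lemma~\ref{lem:tree}}\label{sec:treeproof}

A merge unites two sets of at most $k/2$ clients, so every bundle has $|S|\le k$. The tree of a bundle held by $u$ always contains $u$, so merging keeps the trees connected. At the end, every edge of $F$ lies in exactly one tree $H$ and every client in exactly one set $S$. Thus the solution is feasible, and the terms $2c(H)$ of Lemma~\ref{lem:double} sum to at most $2c(F)$.

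A bundle held by a depot has $d(a)=0$. A closed bundle has
\[ 2d(a)\le\frac{2}{|S|}\sum_{v\in S}d(v)\le\frac4k\sum_{v\in S}d(v). \]
So the terms $2d(a)$ sum to at most $2\LB$.\qed

\subsection{Proof of Lemma~\ref{lem:dfs}}\label{sec:dfsproof}

For a client $v$, let $D_v$ be the set of its descendants, including $v$. This set is an interval of the depth-first list. A block $S$ \emph{meets} $D_v$ if $S\cap D_v\ne\emptyset$, and \emph{crosses} $D_v$ if in addition $S\not\subseteq D_v$.

The edge $p(v)v$ belongs to $H_S$ exactly when $S$ crosses $D_v$, and $v\in Q_{a_S}$ exactly when $S\subseteq D_v$. By \eqref{eq:tel} and $c_v=h_v+g_v$,
\begin{equation}\label{eq:block}
c(H_S)+d(a_S)\;=\sum_{v:\,S\text{ crosses }D_v}c_v\;+\sum_{v:\,S\subseteq D_v}h_v
\;=\sum_{v:\,S\text{ meets }D_v}h_v\;+\sum_{v:\,S\text{ crosses }D_v}g_v.
\end{equation}

Choose $\tau$ uniformly at random, so that each gap is left uncut with probability $q=1-1/k$. Fix a client $v$.
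\begin{itemize}
\item The interval $D_v$ has $|D_v|-1$ inner gaps. So the expected number of blocks that meet it is exactly $1+(|D_v|-1)/k=q+|D_v|/k$.
\item A block that crosses $D_v$ contains an uncut gap at one of the two ends of $D_v$. So the expected number of such blocks is at most $2q$.
\end{itemize}
The first count is exact, so the sign of $h_v$ does not matter; the second multiplies $g_v\ge0$. Summing \eqref{eq:block} over the blocks and using Lemma~\ref{lem:double}, the expected cost of the solution is at most
\[ 2\sum_{v\in C}\left[\Bigl(q+\frac{|D_v|}{k}\Bigr)h_v+2q\,g_v\right]
=2q\bigl(c(F)+\reg(F)\bigr)+\frac2k\sum_{v\in C}|D_v|\,h_v. \]
Finally, $x\in D_v$ if and only if $v\in Q_x$, so \eqref{eq:tel} gives $\sum_{v\in C}|D_v|\,h_v=\sum_{x\in C}d(x)$. The last term is therefore $\LB$. Since $q\le1$, some offset achieves the stated bound.\qed

\end{document}
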